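\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qtn}[thm]{Question}

\newcommand{\R}{\mathbf{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RCD}{\mathrm{RCD}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ric}{Ric}
\numberwithin{equation}{section}

\title{A converse theorem for Riemannian spectra and the bootstrap without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Laplace eigenvalues and the triple products of eigenfunctions of a closed Riemannian manifold satisfy crossing equations. A lower bound on Ricci curvature adds inequalities which are again quadratic in the triple products. We prove that such constraints are complete: every solution with discrete spectrum comes from a unique compact $\RCD(K,N)$ space. Two further conditions on the same numbers single out the smooth manifolds, and a condition on the heat trace then singles out the Einstein manifolds. No algebra of functions and no growth rate is assumed. In nonnegative curvature, even discreteness can be weakened to a spectral gap. Adve proved a converse theorem for hyperbolic surfaces using the representation theory of $\mathrm{PSL}_2(\R)$. Here there is no group, and positivity of the heat semigroup takes its place.
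\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Description of main theorems and motivation from the bootstrap}

Let $M$ be a closed connected Riemannian manifold, with its volume normalized to a probability measure. Let $\varphi_0=1,\varphi_1,\dots$ be a real orthonormal basis of Laplace eigenfunctions, with eigenvalues $\lambda_i$, and put
\[
C_{ijk}=\int_M\varphi_i\varphi_j\varphi_k .
\]
Borrowing a term from \cite{Adv}, we call $(\{\lambda_i\},\{C_{ijk}\})$ the \emph{multiplicative spectrum} of $M$. It determines $M$ up to isometry \cite{Sch}; see \cite{SS,GS} for recent work on inverse problems for triple products. This paper is about the range of the invariant.

\begin{qtn}\label{q1}
Which collections of real numbers $(\{\lambda_i\},\{C_{ijk}\})$ are multiplicative spectra of closed Riemannian manifolds?
\end{qtn}

\begin{qtn}\label{q2}
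Which of them come from a space of dimension at most $N$ and Ricci curvature at least $K$? Which come from an Einstein manifold?
\end{qtn}

The geometric bootstrap supplies necessary conditions. An integral of four eigenfunctions and their derivatives can be expanded in the $C_{ijk}$ in several ways, and the expansions must agree. Bonifacio and Hinterbichler \cite{BH} used such identities to bound the spectral data of Einstein manifolds. The method was then developed for hyperbolic manifolds \cite{Bon,KMP,BMP}, where some of the bounds are almost attained, and for Euclidean lattices \cite{BB}.

Adve \cite{Adv} proved that for compact hyperbolic $2$-orbifolds the necessary conditions are sufficient. His data live on the unit tangent bundle $\Gamma\backslash\mathrm{PSL}_2(\R)$. The group action enters his equations, his estimates, and his identification of the space at the end. A general manifold offers nothing of the kind.

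We answer Questions~\ref{q1} and \ref{q2} using scalar eigenfunctions alone. Our constraints survive measured Gromov--Hausdorff limits, so some solutions have to be singular. The right class turns out to be the $\RCD(K,N)$ spaces, the metric measure spaces with Hilbertian Sobolev space, Ricci curvature at least $K$, and dimension at most $N$. Theorem~\ref{thm:main} identifies the solutions with the compact spaces in this class. Theorem~\ref{thm:smooth} then picks out the manifolds.

Earlier reconstruction theorems start further along. Connes \cite{Con} is given an algebra of bounded operators. Ambrosio, Gigli and Savar\'e \cite{AGS}, whose theorem we use, are given a Dirichlet form on a topological measure space. Our constraints involve only four eigenfunctions at a time. They do not say that a product of three eigenfunctions is square integrable, let alone that an eigenfunction is bounded. Proving this is the main point.

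Data of this type also arise in physics. Kontsevich and Soibelman \cite{KS} predicted that the light operators of a degenerating family of two-dimensional conformal field theories define a possibly singular Riemannian space; see \cite{Soi} for a formulation through curvature-dimension inequalities. We prove nothing about conformal field theories here. In particular, the conjectural converse theorem for them discussed in \cite{Adv} is not addressed.

\subsection{The bootstrap constraints and the first main theorem}

\begin{defn}[Candidate spectrum]\label{def:cand}
A \emph{candidate spectrum} consists of real numbers
\[
0=\lambda_0<\lambda_1\le\lambda_2\le\cdots\to\infty
\]
and real numbers $C_{ijk}$, for $i,j,k\ge0$, which are symmetric in the three indices and satisfy $C_{0jk}=\delta_{jk}$.
\end{defn}

Given a candidate spectrum, let $\HH$ be the real Hilbert space with orthonormal basis $\{\varphi_i\}$. Write $1=\varphi_0$, and let $\A$ be the space of finite linear combinations of the $\varphi_i$. Define $L\varphi_i=\lambda_i\varphi_i$ and $P_t=e^{-tL}$. With
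\[
\gamma_{ijm}=\tfrac12(\lambda_i+\lambda_j-\lambda_m),
\]
define three symmetric bilinear maps from $\A\times\A$ to formal series:
\[
\varphi_i\varphi_j=\sum_mC_{ijm}\varphi_m,\qquad
\Gamma(\varphi_i,\varphi_j)=\sum_m\gamma_{ijm}C_{ijm}\varphi_m,\qquad
\Gamma_2(\varphi_i,\varphi_j)=\sum_m\gamma_{ijm}^2C_{ijm}\varphi_m .
\]
We abbreviate $\Gamma(f)=\Gamma(f,f)$, and likewise for $\Gamma_2$. On a manifold these are the operators of Bakry and \'Emery \cite{BE}:
\[
\Gamma(f)=|\nabla f|^2,\qquad \Gamma_2(f)=|\nabla^2f|^2+\Ric(\nabla f,\nabla f).
\]

\begin{defn}[Riemannian bootstrap constraints]\label{def:RB}
Fix $K\in\R$ and $N\in[1,\infty)$.
\begin{itemize}\itemsep=0.5em
\item \emph{Crossing.} For all $i,j,k,l$, with absolute convergence,
\begin{equation}\tag{RB1}\label{RB1}
\sum_mC_{ijm}C_{klm}=\sum_mC_{ikm}C_{jlm}.
\end{equation}
In particular $fg\in\HH$ for $f,g\in\A$, so the pairings below are defined.
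\item \emph{Sum rule.} For all $i$, with absolute convergence,
\begin{equation}\tag{RB2}\label{RB2}
\sum_m(3\lambda_m-4\lambda_i)C_{iim}^2=0 .
\end{equation}
This expresses the chain rule. It is known from Kaluza--Klein theory \cite{CGMPT,BH}.
\item \emph{Positivity of the metric.} For all $f,g\in\A$ and $t>0$,
\begin{equation}\tag{RB3}\label{RB3}
\langle P_t\Gamma(f),g^2\rangle\ge0 .
\end{equation}
\item \emph{Bochner inequality.} For all $f,g\in\A$ and $t>0$,
\begin{equation}\tag{RB4}\label{RB4}
\big\langle P_t\big(\Gamma_2(f)-K\Gamma(f)-\tfrac1N(Lf)^2\big),g^2\big\rangle\ge0 .
\end{equation}
\item \emph{Doubling.} There is $D\ge 1$ such that for all $f\in\A$ and $0<t\le1$,
\begin{equation}\tag{RB5}\label{RB5}
\langle P_tf^2,f^2\rangle\le D\,\langle P_{2t}f^2,f^2\rangle .
\end{equation}
This is a weak form of the Li--Yau Harnack inequality.
\end{itemize}
\end{defn}

Each constraint is linear in the products $C_{ijm}C_{klm}$, with coefficients explicit in the eigenvalues. For example, \eqref{RB4} says that for finitely supported real sequences $(a_i)$ and $(b_k)$,
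\[
\sum_{i,j,k,l}a_ia_jb_kb_l\sum_me^{-t\lambda_m}
\Big(\gamma_{ijm}^2-K\gamma_{ijm}-\frac{\lambda_i\lambda_j}{N}\Big)C_{ijm}C_{klm}\ge0 .
\]

The multiplicative spectrum of a compact $\RCD(K,N)$ space is defined just as for a manifold. Our spaces always carry a probability measure of full support and have more than one point.

\begin{thm}[Converse theorem without symmetry]\label{thm:main}
Let $K\in\R$ and $N\in[1,\infty)$. A candidate spectrum is a multiplicative spectrum of a compact $\RCD(K,N)$ space if and only if it satisfies \eqref{RB1}--\eqref{RB5}. If $N<4$, then \eqref{RB5} may be omitted. The space is unique up to measure-preserving isometry.
\end{thm}

When $K\ge0$, every compact $\RCD(K,N)$ space satisfies \eqref{RB5} for all $t>0$, with $D=2^{N/2}$. In that form the constraints force the spectrum to be discrete.

\begin{prop}[A gap suffices]\label{prop:gap}
In Definition~\ref{def:cand}, replace the conditions on $\lambda_1,\lambda_2,\dots$ by $\inf_{i\ge1}\lambda_i>0$. Suppose that \eqref{RB1} and \eqref{RB3} hold, and that \eqref{RB5} holds for all $t>0$. Then $\lambda_i\to\infty$.
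\end{prop}

\subsection{Smooth manifolds and the second main theorem}

By a \emph{weighted manifold} we mean a closed connected Riemannian manifold of positive dimension, with a smooth positive probability density and the associated weighted Laplacian. Consider two more conditions on a candidate spectrum.
\begin{itemize}\itemsep=0.5em
\item \emph{Smoothness of products.} For all $i,j$ and $r\ge0$,
\begin{equation}\tag{S1}\label{S1}
\sum_m\lambda_m^rC_{ijm}^2<\infty .
\end{equation}
\item \emph{Nondegeneracy.} There are $m\ge1$ and $c>0$ such that for all $f\in\A$,
\begin{equation}\tag{S2}\label{S2}
\sum_{i=1}^m\|\Gamma(f,\varphi_i)\|^2\ge c\,\langle Lf,f\rangle .
\end{equation}
\end{itemize}

\begin{thm}[Converse theorem for manifolds]\label{thm:smooth}
A candidate spectrum is a multiplicative spectrum of a weighted manifold if and only if it satisfies \eqref{S1}, \eqref{S2}, and \eqref{RB1}--\eqref{RB5} for some $K$ and $N$.

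It is a multiplicative spectrum of a closed connected Riemannian $n$-manifold with $\Ric\ge K$ if and only if these conditions hold for the given $K$ and $N=n$, and $\lambda_i=O(i^{2/n})$.
\end{thm}

\begin{cor}[Einstein manifolds]\label{cor:einstein}
Let $n\ge2$. A candidate spectrum is a multiplicative spectrum of a closed connected $n$-manifold with $\Ric=K$ if and only if it satisfies \eqref{S1}, \eqref{S2}, and \eqref{RB1}--\eqref{RB5} with $N=n$, and for some $A>0$,
\begin{equation}\label{eq:trace}
\sum_ie^{-t\lambda_i}=At^{-n/2}\Big(1+\frac{nK}{6}t+o(t)\Big)\qquad\text{as }t\to0 .
\end{equation}
For $n=2,3$, the constraint \eqref{RB5} may be omitted.
\end{cor}

Taking $n=2$, $K=-1$ and $A=-\chi/2$ characterizes the spectra of closed hyperbolic surfaces, orientable or not, of Euler characteristic $\chi$. This is a version of the first question in \cite{Adv}, answered without holomorphic forms or raising operators.

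\subsection{Technical remarks}

\begin{rem}[Discreteness]
For negative $K$ the hypothesis $\lambda_i\to\infty$ cannot be dropped. The example in \cite{Adv} shows this here too. An infinite tower of finite covers of a hyperbolic surface gives a solution with $K=-1$ and $N=2$, because each constraint involves a single cover. That solution comes from no compact $\RCD$ space.
\end{rem}

\begin{rem}[The role of \eqref{RB5}]
In an $\RCD(K,N)$ space, doubling follows from the Bochner inequality, and $D$ depends only on $K$ and $N$. The usual derivations use logarithms or distance functions, which are not available until the space has been built. For $N<4$ we find a substitute involving only four eigenfunctions. We do not know whether \eqref{RB5} is redundant for $N\ge4$.
\end{rem}

\subsection{Organization and notation}

Section~\ref{sec:prelim} lists the facts we quote about $\RCD$ spaces. Section~\ref{sec:necessary} proves necessity and uniqueness in Theorem~\ref{thm:main}. Section~\ref{sec:outline} outlines the proof of sufficiency, which is carried out as a chain of reductions in Sections~\ref{sec:weak-to-main}--\ref{sec:L4}. Section~\ref{sec:smooth} treats smooth manifolds.

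An unadorned norm or inner product is that of $\HH$. We write $A\lesssim B$ if $A\le CB$ for a constant $C$ which may depend on the candidate spectrum and on $K,N,D$. Laplacians are nonnegative operators.

\section{Preliminaries on $\RCD$ spaces}\label{sec:prelim}

Let $(X,d,\mu)$ be a compact $\RCD(K,N)$ space. Its Cheeger energy $\E(f)=\int\Gamma(f)\,d\mu$, with $\Gamma(f)=|\nabla f|^2$, is a strongly local Dirichlet form, and
\begin{equation}\label{eq:intrinsic}
d(x,y)=\sup\{f(x)-f(y):f\in\Dom\E\cap C(X),\ \Gamma(f)\le1\}.
\end{equation}
The generator $L$ has discrete spectrum, its kernel consists of the constants, and its eigenfunctions are Lipschitz. If $f\in\Dom L$ with $Lf\in\Dom\E$, and $w\ge0$ is bounded with $Lw$ bounded, then
\begin{equation}\label{eq:weakbochner}
\int\Big(w\,\Gamma(f,Lf)-\tfrac12\Gamma(f)Lw\Big)d\mu\ge\int w\Big(K\Gamma(f)+\tfrac1N(Lf)^2\Big)d\mu .
\end{equation}
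The heat kernel is continuous, and for $0<t\le2$,
\begin{equation}\label{eq:gauss}
\frac{C^{-1}e^{-d(x,y)^2/3t}}{\mu(B(x,\sqrt t))}\le p_t(x,y)\le\frac{C\,e^{-d(x,y)^2/5t}}{\mu(B(x,\sqrt t))},
\end{equation}
with $C=C(K,N)$. For these facts see \cite{AGS,EKS,JLZ}. If $K\ge0$, the Li--Yau inequality \cite{GM} says that $t^{N/2}p_t(x,y)$ is nondecreasing on $(0,\infty)$.

To recognize an $\RCD$ space we use the following criterion. The identification of $\E$ and the case $N=\infty$ are due to \cite{AGS}. The dimension bound is from \cite{EKS}, together with the equivalence of $\RCD^*$ and $\RCD$ in \cite{CM}.

\begin{thm}\label{thm:AGS}
Let $X$ be a compact metrizable space with a probability measure $\mu$ of full support. Let $\E$ be a strongly local Dirichlet form on $L^2(X,\mu)$ with $\E(1)=0$, admitting a carr\'e du champ $\Gamma$. Let $L$ be its generator and $P_t=e^{-tL}$. Assume the following.
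\begin{itemize}
\item[(a)] Every $f\in\Dom\E$ with $\Gamma(f)\le1$ has a continuous representative, and \eqref{eq:intrinsic} defines a metric inducing the topology of $X$.
\item[(b)] For $f$ in a dense subset of $\Dom\E$, there are continuous $f_n\in\Dom\E$ tending to $f$ in $L^2$, and continuous $g_n\ge\Gamma(f_n)$, with $\limsup\int g_n\,d\mu\le\E(f)$.
\item[(c)] For all $f\in\Dom\E$ and $t>0$,
\begin{equation}\label{eq:BL}
\Gamma(P_tf)+\frac2N\Big(\int_0^te^{-2Ks}\,ds\Big)(LP_tf)^2\le e^{-2Kt}P_t\Gamma(f).
\end{equation}
\end{itemize}
Then $(X,d,\mu)$ is an $\RCD(K,N)$ space and $\E$ is its Cheeger energy.
\end{thm}

The remaining facts are needed only in Section~\ref{sec:smooth}. An $\RCD(K,N)$ space has an \emph{essential dimension} \cite{BS}, which equals the dimension of its tangent module \cite{GP}.
\begin{itemize}\itemsep=0.3em
\item[(F1)] If $x_k\in X$ and $r_k\to0$, then a subsequence of the pointed spaces $(X,d/r_k,x_k)$, with normalized measures, converges to an $\RCD(0,N)$ space $Y$. The essential dimension of $Y$ is at most that of $X$ \cite{Kit}.
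\item[(F2)] Suppose that equi-Lipschitz functions on the rescaled spaces converge locally uniformly and that their Laplacians tend to zero uniformly. Then the limit is harmonic, and the gradients converge strongly in $L^2_{\mathrm{loc}}$ \cite{AH}.
\item[(F3)] If $v^1,\dots,v^n$ are harmonic on $Y$ and $\Gamma(v^a,v^b)=\delta^{ab}$, then $Y$ splits as $\R^n\times Z$, with $(v^a)$ the projection to $\R^n$ \cite{ABS}.
\end{itemize}

\section{Proof of the bootstrap constraints and of uniqueness}\label{sec:necessary}

Let $X$ be a compact $\RCD(K,N)$ space, and identify $\HH$ with $L^2(X,\mu)$. The eigenfunctions are bounded and Lipschitz, so for $f,g\in\A$ the Leibniz rule gives
\[
L(fg)=fLg+gLf-2\Gamma(f,g).
\]
Thus the formal $\Gamma$ of the introduction is the true one.

Parseval's identity gives \eqref{RB1}. For $f=\varphi_i$, the chain rule gives
\[
3\E(f^2)=12\int f^2\Gamma(f)=4\E(f,f^3)=4\lambda_i\int f^4,
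\]
which is \eqref{RB2}. The function $w=P_tg^2$ is nonnegative, so \eqref{RB3} holds. Inserting the same $w$ in \eqref{eq:weakbochner} gives \eqref{RB4}. Finally, \eqref{eq:gauss} and the Bishop--Gromov inequality give $p_t\le Dp_{2t}$ for $t\le1$, hence \eqref{RB5}.

For uniqueness, note that $P_tf\to f$ uniformly when $f\in C(X)$, by \eqref{eq:gauss}. Also the eigenfunction expansion of $P_tf$ converges uniformly, because the kernel is continuous. So $\A$ is dense in $C(X)$. It follows that $C(X)$ is the norm-closed algebra of operators on $\HH$ generated by the matrices $(C_{ijk})_{j,k}$. By Gelfand duality the $C_{ijk}$ determine $X$, the measure $\mu$, and the functions $\varphi_i$. The $\lambda_i$ then determine $\E$, and \eqref{eq:intrinsic} determines $d$.

\section{Outline of proof of the converse theorem}\label{sec:outline}

From now on, fix a candidate spectrum satisfying \eqref{RB1}--\eqref{RB4}, and assume that either \eqref{RB5} holds or $N<4$.

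\subsection{The $L^4$ norm and the heat interpolation}

The symmetry of $C_{ijk}$ and \eqref{RB1} say that $\langle fg,h\rangle$ and $\langle fg,hk\rangle$ are symmetric in all their arguments from $\A$. As in \cite{Adv}, define $\|f\|_4=\|f^2\|^{1/2}$ for $f\in\A$.

For $\Lambda\ge0$, let $\A_\Lambda$ be the span of the $\varphi_i$ with $\lambda_i\le\Lambda$, and let $\Pi_\Lambda$ be the orthogonal projection onto it. Put
\[
c(\Lambda)=\sup\{\|f\|_4:f\in\A_\Lambda,\ \|f\|\le1\}.
\]
This is finite, since $\A_\Lambda$ has finite dimension.

\begin{lem}\label{lem:elem}
The function $\|\cdot\|_4$ is a norm on $\A$. For $f,g\in\A$,
\begin{equation}\label{eq:low}
\|fg\|\le\|f\|_4\|g\|_4,\qquad\qquad\|\Pi_\Lambda f^2\|\le c(\Lambda)\,\|f\|_4\|f\| .
\end{equation}
\end{lem}

\begin{proof}
The first inequality follows from $\|fg\|^2=\langle f^2,g^2\rangle$. Taking $g=1$ gives $\|f\|\le\|f\|_4$, and expanding $(f+g)^2$ gives the triangle inequality. For $h\in\A_\Lambda$ we have
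\[
\langle f^2,h\rangle=\langle fh,f\rangle\le\|f\|_4\,c(\Lambda)\|h\|\,\|f\|,
\]
which proves the second inequality.
\end{proof}

The heat flow can be run backward on $\A$. For $f\in\A$ and $s\ge0$, write
\[
f_s=e^{sL}f,\qquad\Psi_f(s)=P_s(f_s^2).
\]
This is the interpolation of Bakry and \'Emery \cite{BE}. The coefficient of $\varphi_m$ in $P_s((\varphi_i)_s(\varphi_j)_s)$ is $e^{2s\gamma_{ijm}}C_{ijm}$. So $\Psi_f$ is continuous for $s\ge0$ and smooth for $s>0$, with
\begin{equation}\label{eq:derivs}
\Psi_f'(s)=2P_s\Gamma(f_s),\qquad\Psi_f''(s)=4P_s\Gamma_2(f_s).
\end{equation}
By \eqref{RB3}, $\langle\Psi_f(s),g^2\rangle$ is nondecreasing in $s$. We obtain a weak form of Jensen's inequality:
\begin{equation}\label{eq:jensen}
0\le\|fg\|^2=\langle f^2,g^2\rangle\le\langle P_s(f_s^2),g^2\rangle\qquad(f,g\in\A,\ s\ge0).
\end{equation}
Every element of $\A$ has the form $f_s$. Hence
\begin{equation}\label{eq:pos}
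\langle P_sh^2,g^2\rangle\ge0\qquad(h,g\in\A,\ s\ge0).
\end{equation}

\subsection{Roadmap}

There are three intermediate results.

\begin{thm}[$L^4$ bounds]\label{thm:L4}
There is $\beta\ge0$ such that $c(\Lambda)\lesssim\Lambda^\beta$ for $\Lambda\ge1$.
\end{thm}

\begin{thm}[$L^\infty$ bounds]\label{thm:Linfty}
For $\Lambda\ge1$, $f\in\A_\Lambda$ and $g\in\A$,
\[
\|fg\|\lesssim\Lambda^{2\beta}\|f\|\,\|g\|.
\]
\end{thm}

\begin{thm}[Weak converse theorem]\label{thm:weak}
There are a compact metrizable space $X$, a probability measure $\mu$ of full support, and an identification $\HH=L^2(X,\mu)$ with the following properties.
\begin{itemize}
\item[(i)] The $\varphi_i$ are continuous functions which separate points. Products in $\A$ are pointwise products, and $\|f\|_\infty\lesssim\Lambda^{2\beta}\|f\|$ for $f\in\A_\Lambda$ and $\Lambda\ge1$.
\item[(ii)] For $t>0$, the operator $P_t$ is compact from $L^2$ to $C(X)$.
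\item[(iii)] The semigroup $P_t$ is Markov.
\end{itemize}
\end{thm}

Each of these implies the next, and the last implies Theorem~\ref{thm:main}. We give the implications in reverse order.

Two devices come from \cite{Adv}. One is to bound $c(\Lambda)$ in terms of $c(\theta\Lambda)$, with $\theta<1$, by an inequality that can be rearranged only because $c(\Lambda)$ is finite. The other is an iteration of modified $L^p$ norms. In \cite{Adv} both are driven by identities for raising operators, and the iteration also needs exponential decay of the $C_{ijk}$. Such decay is false on singular spaces. Inequality \eqref{eq:jensen} avoids it by dominating $f^2$ by a function to which the heat semigroup has already been applied.

\section{Weak converse theorem $\implies$ Converse theorem}\label{sec:weak-to-main}

Assume Theorem~\ref{thm:weak}, and let $\E(u)=\|L^{1/2}u\|^2$. By (iii), $\E$ is a Dirichlet form. It is regular, because $\Dom\E\cap C(X)$ is an algebra containing $\A$. We check the hypotheses of Theorem~\ref{thm:AGS}.

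We use the following observation throughout. Since $\A$ is dense in $L^2$,
\begin{equation}\label{eq:test}
v\in C(X)\ \text{ and }\ \langle v,g^2\rangle\ge0\text{ for all }g\in\A\quad\implies\quad v\ge0 .
\end{equation}

\subsection{Strong locality}

The Beurling--Deny formula \cite[Section~3.2]{FOT} writes $\E$ as a strongly local form, plus a jump part with measure $J$ on $X\times X$ minus the diagonal, plus a killing part. The killing part vanishes because $\E(1)=0$.

Let $f=\varphi_i$. By the chain rule, the strongly local part contributes nothing to $4\E(f,f^3)-3\E(f^2)$. Since
\[
4(a-b)(a^3-b^3)-3(a^2-b^2)^2=(a-b)^4,
\]
we obtain
\[
\int(f(x)-f(y))^4\,dJ(x,y)=4\E(f,f^3)-3\E(f^2)=\sum_m(4\lambda_i-3\lambda_m)C_{iim}^2 .
\]
This is zero by \eqref{RB2}. The $\varphi_i$ separate points, so $J=0$, and $\E$ is strongly local.

\subsection{The carr\'e du champ}

Let $f\in\A_\Lambda$ with $\Lambda\ge1$, and write $\Psi=\Psi_f$. For $s>0$, the function $\Psi(s)$ and its derivatives in $s$ lie in $C(X)$. By \eqref{eq:derivs} and \eqref{eq:test}, the constraints \eqref{RB3} and \eqref{RB4} become pointwise inequalities:
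\begin{equation}\label{eq:pointwise}
\Psi'\ge0,\qquad\Psi''-2K\Psi'\ge\frac4NP_s\big((Lf_s)^2\big)\ge\frac4N(Lf)^2 .
\end{equation}
The last step is Jensen's inequality for the Markov operator $P_s$.

In particular $e^{-2Ks}\Psi'(s)$ is nondecreasing. Therefore, for $0<s\le1/\Lambda$,
\[
0\le\Psi'(s)\lesssim\Lambda\big(\Psi(2/\Lambda)-\Psi(1/\Lambda)\big)\le\Lambda\|f_{2/\Lambda}\|_\infty^2\lesssim\Lambda^{1+4\beta}\|f\|^2 .
\]
As $s\to0$, each Fourier coefficient of $\Psi'(s)$ tends to that of $2\Gamma(f)$. So the formal series $\Gamma(f)$ is a bounded function, and
\begin{equation}\label{eq:lip}
\|\Gamma(f)\|_\infty\lesssim\Lambda^{1+4\beta}\|f\|^2 .
\end{equation}

It follows that $f^2\in\Dom L$, with $Lf^2=2fLf-2\Gamma(f)$. Hence for $h\in\Dom\E\cap C(X)$,
\[
\E(f,fh)-\tfrac12\E(f^2,h)=\int h\,\Gamma(f)\,d\mu .
\]
This says that the energy measure of $f$ is $\Gamma(f)\mu$. Since $\A$ is dense in $\Dom\E$, every energy measure is absolutely continuous. Thus $\Gamma$ extends to a carr\'e du champ, which is continuous from $\Dom\E\times\Dom\E$ to $L^1$.

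\subsection{The gradient estimate}

Let $f\in\A$ and $t>0$. Apply \eqref{eq:pointwise} to $P_tf$, multiply by $e^{-2Ks}$, and integrate over $0<s<t$. At the endpoints, $\Psi'$ equals $2\Gamma(P_tf)$ and $2P_t\Gamma(f)$. The result is the Bakry--Ledoux inequality \eqref{eq:BL} for $f$ (compare \cite{BL}). It extends to $\Dom\E$ by density, which proves (c).

For (b), take $f\in\A$, and let $f_n=P_{1/n}f$ and $g_n=e^{-2K/n}P_{1/n}\Gamma(f)$.

\subsection{The metric}

Let $\mathcal L$ be the set of $f\in\Dom\E$ with mean zero and $\Gamma(f)\le1$. For $f\in\mathcal L$ and $t\le1$, inequality \eqref{eq:BL} gives $\|LP_tf\|_\infty\lesssim t^{-1/2}$. Integrating in $t$,
\[
\|f-P_tf\|_\infty\lesssim\sqrt t .
\]
So each $f\in\mathcal L$ has a continuous representative.

Moreover, $\mathcal L$ is bounded in $L^2$, because $\lambda_1>0$. By (ii), $P_t\mathcal L$ is precompact in $C(X)$ for each $t>0$, and therefore so is $\mathcal L$. Consequently the function $d$ in \eqref{eq:intrinsic} is finite and continuous. It separates points by \eqref{eq:lip} and (i). A continuous metric on a compact space induces the topology of that space, so (a) holds.

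By Theorem~\ref{thm:AGS}, $(X,d,\mu)$ is an $\RCD(K,N)$ space with Laplacian $L$. Its multiplicative spectrum with respect to $\{\varphi_i\}$ is the given one. This proves Theorem~\ref{thm:main} from Theorem~\ref{thm:weak}.

\section{$L^\infty$ bounds $\implies$ Weak converse theorem}\label{sec:Linfty-to-weak}

Assume Theorem~\ref{thm:Linfty}.

\subsection{The space}\label{subsec:space}

For $f\in\A$, multiplication by $f$ extends to a bounded self-adjoint operator $M_f$ on $\HH$. These operators commute, because
\[
\langle M_fM_gh,k\rangle=\langle gh,fk\rangle=\langle fh,gk\rangle=\langle M_gM_fh,k\rangle\qquad(h,k\in\A).
\]
After complexification they generate a separable commutative unital C*-algebra. Write it as $C(X)$, with $X$ compact and metrizable.

The vector $1$ is cyclic, since $M_f1=f$. By commutativity it is also separating. So the associated state is a probability measure $\mu$ of full support, and $T\mapsto T1$ extends to a unitary map from $L^2(X,\mu)$ to $\HH$. Under this map $f\in\A$ corresponds to a real continuous function with supremum norm $\|M_f\|$, and $fg=M_fM_g1$ corresponds to the pointwise product. These functions generate $C(X)$, so they separate points. This proves (i).

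For $t>0$, the part of $P_t$ on the spectral interval $[m,m+1)$ has finite rank. Its norm from $L^2$ to $C(X)$ is $\lesssim(m+1)^{2\beta}e^{-tm}$. Summing over $m$ proves (ii). It also shows that every element of $P_t\HH$ is a uniform limit of elements of $\A$.

\subsection{The Markov property}

By \eqref{eq:pos} and \eqref{eq:test}, we have $P_tg^2\ge0$ for $g\in\A$. To extend this to all nonnegative functions, we need to know that $\A$ is dense in $L^4(X,\mu)$.

For $f,g\in\A$ and $t>0$,
\[
\langle P_tf^2,g^2\rangle=\int f^2\,P_tg^2\,d\mu\le\|f\|_\infty^2\int g^2\,d\mu .
\]
Using \eqref{eq:test} again,
\begin{equation}\label{eq:maxprinciple}
0\le P_tf^2\le\|f\|_\infty^2 .
\end{equation}

Let $\mathcal B$ be the space of $L^2$ limits of uniformly bounded sequences in $\A$. Suppose $f_n\to u$ is such a sequence. Then $f_n^2\to u^2$ in $L^2$, and so $P_{1/n}(f_n^2)\to u^2$ in $L^2$. By \eqref{eq:maxprinciple} the functions $P_{1/n}(f_n^2)$ are uniformly bounded, and each is a uniform limit of elements of $\A$. Hence $u^2\in\mathcal B$.

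So $\mathcal B$ is an algebra containing $\A$. It is therefore dense in $L^4$, by Stone--Weierstrass. Bounded convergence in $L^2$ implies convergence in $L^4$, so $\A$ is dense in $L^4$ as well.

Squares of elements of $\A$ are thus dense in the nonnegative cone of $L^2$, and $P_t$ preserves this cone. Since $P_t1=1$, we have proved (iii).

\section{$L^4$ bounds $\implies$ $L^\infty$ bounds}\label{sec:L4-to-Linfty}

Assume Theorem~\ref{thm:L4}, say $c(\Lambda)\le A\Lambda^\beta$ for $\Lambda\ge1$. For $p\ge4$, let $c_p(\Lambda)\in[0,\infty]$ be the least constant such that
\[
\|fg\|\le c_p(\Lambda)\,\|f\|\,\|g\|_4^{4/p}\|g\|^{1-4/p}\qquad(f\in\A_\Lambda,\ g\in\A).
\]
For $h\in\A_\Lambda$ we then have
\begin{equation}\label{eq:hg}
|\langle h,g^2\rangle|=|\langle hg,g\rangle|\le c_p(\Lambda)\,\|h\|\,\|g\|_4^{4/p}\|g\|^{2-4/p}.
\end{equation}
Set
\[
B=e^2A^2\sum_{m\ge0}e^{-m}(m+1)^{2\beta}.
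\]
We claim that $c_p(\Lambda)\le B\Lambda^{2\beta}$ for all $\Lambda\ge1$ and all $p=4,8,16,\dots$. The case $p=4$ follows from \eqref{eq:low}, since $B\ge A\ge1$.

Suppose the claim holds for $p$. Let $f\in\A_\Lambda$ be a unit vector, and put $s=1/\Lambda$. Then $\|f_s\|\le e$, so $\|f_s^2\|\le e^2A^2\Lambda^{2\beta}$. Let $h_m$ be the component of $P_s(f_s^2)$ in the spectral interval $[m\Lambda,(m+1)\Lambda)$. It satisfies
\[
\|h_m\|\le e^{2-m}A^2\Lambda^{2\beta}.
\]
By \eqref{eq:jensen} and \eqref{eq:hg},
\begin{align*}
\|fg\|^2\le\sum_{m\ge0}\langle h_m,g^2\rangle
&\le\sum_{m\ge0}B\big((m+1)\Lambda\big)^{2\beta}e^{2-m}A^2\Lambda^{2\beta}\,\|g\|_4^{4/p}\|g\|^{2-4/p}\\
&=B^2\Lambda^{4\beta}\|g\|_4^{4/p}\|g\|^{2-4/p}.
\end{align*}
Taking square roots gives the claim for $2p$. Letting $p\to\infty$ with $f$ and $g$ fixed proves Theorem~\ref{thm:Linfty}.

\section{Proof of $L^4$ bounds}\label{sec:L4}

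It suffices to find $\theta\in(0,1)$ such that
\begin{equation}\label{eq:induct}
c(\Lambda)\lesssim c(\theta\Lambda)\qquad\text{for all large }\Lambda .
\end{equation}
Indeed, $O(\log\Lambda)$ applications of \eqref{eq:induct} reach a bounded range of $\Lambda$, where $c$ is bounded.

\subsection{Proof assuming doubling}

Let $f\in\A_\Lambda$ be a unit vector. Put $s=1/\Lambda$ and $u=f_s^2$. By \eqref{eq:jensen} with $g=f$,
\[
\|f^2\|^2\le\langle P_su,f^2\rangle\le\|P_su\|\,\|f^2\|,
\]
so $\|f\|_4^4\le\langle P_{2s}u,u\rangle$. If $2^k\le\Lambda$, then $k$ applications of \eqref{RB5} to $f_s$ give
\begin{equation}\label{eq:doubled}
\|f\|_4^4\le D^k\langle P_{2^{k+1}/\Lambda}u,u\rangle .
\end{equation}
The right side is at most
\[
D^k\big(\|\Pi_{\Lambda/2}u\|^2+e^{-2^k}\|u\|^2\big).
\]
Now $\|f_s\|\le e$ and $\|f_s\|_4\le e\,c(\Lambda)$. Using \eqref{eq:low} and taking the supremum over $f$,
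\[
c(\Lambda)^4\le e^4D^k\,c(\Lambda/2)^2c(\Lambda)^2+e^{4-2^k}D^k\,c(\Lambda)^4 .
\]
Fix $k$ with $e^{4-2^k}D^k\le\frac12$. Since $c(\Lambda)$ is finite, the last term can be absorbed on the left. This proves \eqref{eq:induct} with $\theta=\frac12$.

\subsection{Proof without doubling when $N<4$}

The idea is clearest for an eigenvector $f$ with large eigenvalue $\Lambda$. The Bochner inequality makes $\langle\Psi_f(s),f^2\rangle$ grow at least like $e^{2s\Lambda/\sqrt N}$. The part of $f^2$ above frequency $\kappa\Lambda$ contributes at most a multiple of $e^{(2-\kappa)s\Lambda}$. When $N<4$, we can choose $\kappa<1$ so that the first rate is the larger. A definite share of $f^2$ must then lie below $\kappa\Lambda$.

Let $a=2/\sqrt N\in(1,2]$. Fix $a_0,a_1,\kappa,\eta$ with
\[
1<a_0<a_1<a,\qquad2-a_0<\kappa<1,\qquad a_1^2=(1-\eta)a^2 .
\]
Then fix $T>0$, and after it $\delta\in(0,1)$, such that
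\begin{equation}\label{eq:choices}
e^{(2-\kappa)T}\le\tfrac18e^{a_0T},\qquad a^2\eta^{-1}\delta^2e^{2T}\le\tfrac12 .
\end{equation}
Let $V$ be the span of the $\varphi_i$ with $(1-\delta)\Lambda<\lambda_i\le\Lambda$. We may assume $V\ne0$. Let $b$ be the maximum of $\|\cdot\|_4$ on the unit sphere of $V$, and let $f$ attain it. Define
\[
\psi(\sigma)=\langle\Psi_f(\sigma/\Lambda),f^2\rangle\qquad(0\le\sigma\le T).
\]
Then $\psi(0)=b^4$ and $\psi'\ge0$.

We first bound $\psi(T)$ from below. Write $s=\sigma/\Lambda$. By \eqref{eq:pos}, the quadratic form $q(h)=\langle P_sh^2,f^2\rangle$ is positive semidefinite. On $V$ it is at most $b^4\|h\|^2$. By \eqref{eq:derivs} and \eqref{RB4},
\[
\psi''\ge\frac{2K}{\Lambda}\psi'+a^2q(\Lambda^{-1}Lf_s).
\]
We have $\Lambda^{-1}Lf_s=f_s+r$, with $r\in V$ and $\|r\|\le\delta e^T$. Positivity of $q$ gives
\[
q(f_s+r)\ge(1-\eta)q(f_s)-\eta^{-1}q(r).
\]
Since $q(f_s)=\psi(\sigma)$, the second condition in \eqref{eq:choices} yields
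\[
\psi''+\frac{2|K|}{\Lambda}\psi'-a_1^2\psi\ge-\tfrac12b^4 .
\]
So $\chi=\psi-b^4/(2a_1^2)$ satisfies the same inequality with right side zero. Also $\chi(0)\ge b^4/2$ and $\chi'\ge0$.

Let $r_+>0>-r_-$ be the roots of $z^2+2|K|\Lambda^{-1}z-a_1^2$. Then $r_-\ge r_+$, and $r_+\ge a_0$ when $\Lambda$ is large. The solution of the corresponding equation with initial data $(0,1)$ is positive for $\sigma>0$. Variation of constants therefore gives
\begin{equation}\label{eq:lower}
\psi(T)\ge\chi(T)\ge\chi(0)\,\frac{r_-e^{r_+T}+r_+e^{-r_-T}}{r_++r_-}\ge\tfrac14e^{a_0T}b^4 .
\end{equation}

For an upper bound, take $s=T/\Lambda$. Then $\|f_s\|\le e^T$ and $\|f_s\|_4\le e^Tb$. Splitting $f_s^2$ at frequency $\kappa\Lambda$ and using \eqref{eq:low},
\[
\psi(T)\le b^2\|P_sf_s^2\|\le e^{2T}c(\kappa\Lambda)\,b^3+e^{(2-\kappa)T}b^4 .
\]
Comparing with \eqref{eq:lower} and using the first condition in \eqref{eq:choices}, we get $b\lesssim c(\kappa\Lambda)$.

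Finally, $c(\Lambda)\le c((1-\delta)\Lambda)+b$ by the triangle inequality. This proves \eqref{eq:induct} with $\theta=\max(\kappa,1-\delta)$. Theorem~\ref{thm:L4} follows, and with it Theorem~\ref{thm:main}.

\subsection{Proof of Proposition~\ref{prop:gap}}

Let $\varepsilon=\inf_{i\ge1}\lambda_i$. The space $\A_\Lambda$ of finite linear combinations may now have infinite dimension. Let $\Lambda\ge1$, let $F$ be a finite set of indices with $\lambda_i\le\Lambda$, and let $b$ be the maximum of $\|\cdot\|_4$ on the unit sphere of $\operatorname{span}\{\varphi_i:i\in F\}$.

Inequality \eqref{eq:doubled} now holds for every $k$. In it, the component of $u=f_s^2$ along $1$ is $\|f_s\|^2\le e^2$, and the rest of $u$ has frequency at least $\varepsilon$. Hence
\[
b^4\le e^4D^k\big(1+e^{-2^{k+1}\varepsilon/\Lambda}\,b^4\big).
\]
Take the least $k$ with $2^k\ge A_0\Lambda^2$, for a large constant $A_0$. The second term is then absorbed, and $b$ is bounded by a power of $\Lambda$ uniformly in $F$. So Theorem~\ref{thm:L4} holds.

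Section~\ref{sec:L4-to-Linfty} applies as written, because the bound on $|\langle h,g^2\rangle|$ in \eqref{eq:hg} extends by continuity to the closure of $\A_\Lambda$. The construction of $X$ and the proof of (i) in Subsection~\ref{subsec:space} also apply. Using (i) for $f=\sum_{i\in F}\varphi_i(x)\varphi_i$ gives
\[
\sum_{i\in F}\varphi_i(x)^2\lesssim\Lambda^{4\beta}\qquad\text{for all }x\in X.
\]
Integrating over $X$ gives $\#F\lesssim\Lambda^{4\beta}$. So only finitely many $\lambda_i$ are at most $\Lambda$. \qed

\section{Proof of the converse theorem for manifolds}\label{sec:smooth}

A weighted manifold of dimension $n$ is $\RCD(K,n+1)$ for some $K$. An unweighted one with $\Ric\ge K$ is $\RCD(K,n)$. Condition \eqref{S1} holds because eigenfunctions are smooth. Condition \eqref{S2} holds because finitely many eigenfunctions give an immersion into Euclidean space. With Weyl's law and Section~\ref{sec:necessary}, this proves necessity in Theorem~\ref{thm:smooth}.

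For sufficiency, let $X$ be the space given by Theorem~\ref{thm:main}, and assume \eqref{S1} and \eqref{S2}. Put
\[
\mathcal S=\bigcap_{r\ge1}\Dom L^r .
\]
Summing Theorem~\ref{thm:weak}(i) and \eqref{eq:lip} over spectral intervals shows that all elements of $\mathcal S$ are Lipschitz. By \eqref{S1}, $\Gamma(f,g)\in\mathcal S$ for $f,g\in\A$.

\subsection{Charts}

Since the $\Gamma(\varphi_i)$ are bounded, \eqref{S2} extends to all $f\in\Dom\E$. Let $u$ and $\zeta$ be Lipschitz. Apply \eqref{S2} to $\zeta\cos(\tau u)$ and to $\zeta\sin(\tau u)$, add, divide by $\tau^2$, and let $\tau\to\infty$. We get
\[
\int\zeta^2\sum_{i=1}^m\Gamma(u,\varphi_i)^2\,d\mu\ge c\int\zeta^2\,\Gamma(u)\,d\mu .
\]
As $\zeta$ is arbitrary,
\begin{equation}\label{eq:frame}
\sum_{i=1}^m\Gamma(u,\varphi_i)^2\ge c\,\Gamma(u)\qquad\text{almost everywhere}.
\end{equation}
So $\nabla\varphi_1,\dots,\nabla\varphi_m$ generate the tangent module.

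Their Gram matrix $G=(\Gamma(\varphi_i,\varphi_j))$ is continuous. Taking $u$ in the span of the $\varphi_i$ in \eqref{eq:frame} gives $G^2\ge cG$. Thus the nonzero eigenvalues of $G$ are at least $c$. Since $X$ is connected, $G$ has constant rank $n\ge1$, and $n$ is the essential dimension of $X$.

Fix $x_0\in X$. Choose linear combinations $u^1,\dots,u^n$ of $\varphi_1,\dots,\varphi_m$ such that $g^{ab}=\Gamma(u^a,u^b)$ equals $\delta^{ab}$ at $x_0$. Let $\Phi=(u^1,\dots,u^n)$. The next argument is modeled on Honda's treatment of isometric immersions \cite{Hon}.

\begin{lem}\label{lem:chart}
The map $\Phi$ is a bi-Lipschitz homeomorphism from a neighborhood of $x_0$ onto an open subset of $\R^n$.
\end{lem}

\begin{proof}
Let $x_k\to x_0$ and $r_k\to0$. By (F1), a subsequence of $(X,d/r_k,x_k)$ converges to a space $Y$. The maps $(\Phi-\Phi(x_k))/r_k$ are equi-Lipschitz on the rescaled spaces, and their Laplacians are $O(r_k)$. After passing to a further subsequence, they converge to a map $v\colon Y\to\R^n$.

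By (F2) and continuity of $g^{ab}$, the components of $v$ are harmonic with $\Gamma(v^a,v^b)=\delta^{ab}$. By (F3), $Y=\R^n\times Z$. The essential dimension of $Y$ is at most $n$, so $Z$ is a point. Thus $v$ is an isometry onto $\R^n$.

Arguing by contradiction with such sequences, we find $r_0>0$ with two properties.
\begin{itemize}
\item For $x,y\in B(x_0,r_0)$, we have $|\Phi(x)-\Phi(y)|\ge\frac12d(x,y)$.
\item If $x\in B(x_0,r_0)$, $z\in\R^n$, and $r=|z-\Phi(x)|\in(0,r_0]$, then some $y\in B(x,2r)$ has $|z-\Phi(y)|\le r/2$.
\end{itemize}
The first makes $\Phi$ bi-Lipschitz near $x_0$. Iterating the second produces a Cauchy sequence converging to a preimage of $z$ within distance $4r$ of $x$, provided $B(x,5r)\subset B(x_0,r_0)$. So $\Phi$ is open near $x_0$.
\end{proof}

\subsection{Regularity}

Use $\Phi$ to identify a small neighborhood of $x_0$ with a ball $U\subset\R^n$, on which $(g^{ab})$ is uniformly positive definite. Its inverse $(g_{ab})$ is Lipschitz. We sum over repeated indices.

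For $w\in C_c^\infty(U)$, the chain rule gives $\Gamma(u^a,w)=g^{ab}\partial_bw$. Testing $Lu^a$ against $wg_{ca}$, we find
\begin{equation}\label{eq:density}
\int\partial_cw\,d\mu=\int w\,\big(g_{ca}Lu^a-\Gamma(u^a,g_{ca})\big)\,d\mu .
\end{equation}
The expression in parentheses is bounded. So the mollifications $\rho_\epsilon$ of $\mu$ satisfy $|\nabla\rho_\epsilon|\le C\rho_\epsilon$, with $C$ independent of $\epsilon$. Hence $\mu=\rho\,dx$ on $U$, with $\log\rho$ Lipschitz.

By mollification, $\Gamma(w,w')=g^{ab}\partial_aw\,\partial_bw'$ on $U$ for all Lipschitz $w,w'$. Every $w\in\mathcal S$ is therefore a weak solution of
\[
-\rho^{-1}\partial_b(\rho g^{ab}\partial_aw)=Lw .
\]
The coefficients are Lipschitz, so $w\in W^{2,2}_{\mathrm{loc}}(U)$. Taking $w=u^a$ identifies the first-order coefficients, and the equation becomes
\begin{equation}\label{eq:nondiv}
-g^{ab}\partial_a\partial_bw+(Lu^a)\,\partial_aw=Lw .
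\end{equation}

The coefficients and the right side of \eqref{eq:nondiv} all belong to $\mathcal S$. If every element of $\mathcal S$ is locally $C^{k,1/2}$ on $U$, then Schauder theory \cite[Theorem~9.19]{GT} shows that every element is locally $C^{k+2,1/2}$. The hypothesis holds for $k=0$. So all elements of $\mathcal S$ are smooth on $U$. In particular $g^{ab}$ is smooth, and then $\rho$ is smooth by \eqref{eq:density}.

The components of every chart lie in $\mathcal S$, so the charts are smoothly compatible. Thus $X$ is a closed manifold with smooth Riemannian metric $(g_{ab})$ and a smooth positive density. The operator $L$ agrees with the weighted Laplacian on $C^\infty(X)$, where the latter is essentially self-adjoint. This proves the first assertion of Theorem~\ref{thm:smooth}.

\subsection{Removing the weight}

The dimension of $X$ is at most $N$. Suppose $N=n$ is an integer and $\lambda_i=O(i^{2/n})$. Then Weyl's law forces the dimension to be exactly $n$.

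Write $\mu=e^{-W}d\mathrm{vol}$. For smooth $f$, the Bochner inequality reads
\[
|\nabla^2f|^2+(\Ric+\nabla^2W)(\nabla f,\nabla f)\ge K|\nabla f|^2+\tfrac1n\big(\operatorname{tr}\nabla^2f-\langle\nabla W,\nabla f\rangle\big)^2 .
\]
At a given point, prescribe $\nabla f$, and take $\nabla^2f$ to be $\tau$ times the metric. The terms in $\tau^2$ cancel, leaving an inequality which is affine in $\tau\in\R$. Its slope must vanish, so $\nabla W=0$. Then $\Ric\ge K$. This completes the proof of Theorem~\ref{thm:smooth}.

\begin{proof}[Proof of Corollary~\ref{cor:einstein}]
On a closed Riemannian $n$-manifold with scalar curvature $R$,
\[
\sum_ie^{-t\lambda_i}=(4\pi t)^{-n/2}\Big(\mathrm{Vol}+\frac t6\int R\,d\mathrm{vol}+O(t^2)\Big).
\]
Together with Theorem~\ref{thm:smooth}, this gives necessity.

Conversely, \eqref{eq:trace} implies $\lambda_i=O(i^{2/n})$. So Theorem~\ref{thm:smooth} provides an $n$-manifold with $\Ric\ge K$; for $n<4$ its proof does not need \eqref{RB5}. Comparing the two expansions shows that the mean of $R$ is $nK$. The nonnegative tensor $\Ric-K$ then has trace with integral zero, so it vanishes.
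\end{proof}

\begin{thebibliography}{CGMPT}

\bibitem[Adv]{Adv} A. Adve, \emph{A converse theorem for hyperbolic surface spectra and the conformal bootstrap}, arXiv:2509.17935.

\bibitem[AGS]{AGS} L. Ambrosio, N. Gigli, and G. Savar\'e, \emph{Bakry--\'Emery curvature-dimension condition and Riemannian Ricci curvature bounds}, Ann. Probab. \textbf{43} (2015).

\bibitem[AH]{AH} L. Ambrosio and S. Honda, \emph{Local spectral convergence in $\RCD^*(K,N)$ spaces}, Nonlinear Anal. \textbf{177} (2018).

\bibitem[ABS]{ABS} G. Antonelli, E. Bru\`e, and D. Semola, \emph{Volume bounds for the quantitative singular strata of non collapsed RCD metric measure spaces}, Anal. Geom. Metr. Spaces \textbf{7} (2019).

\bibitem[BE]{BE} D. Bakry and M. \'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de probabilit\'es XIX, Lecture Notes in Math. \textbf{1123}, Springer, 1985.

\bibitem[BL]{BL} D. Bakry and M. Ledoux, \emph{A logarithmic Sobolev form of the Li--Yau parabolic inequality}, Rev. Mat. Iberoam. \textbf{22} (2006).

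\bibitem[BB]{BB} F. Bertucci and J. Bonifacio, \emph{Bootstrapping Euclidean lattices}, arXiv:2606.13771.

\bibitem[Bon]{Bon} J. Bonifacio, \emph{Bootstrapping closed hyperbolic surfaces}, arXiv:2111.13215.

\bibitem[BH]{BH} J. Bonifacio and K. Hinterbichler, \emph{Bootstrap bounds on closed Einstein manifolds}, JHEP \textbf{10} (2020), 069.

\bibitem[BMP]{BMP} J. Bonifacio, D. Maz\'a\v{c}, and S. Pal, \emph{Spectral bounds on hyperbolic 3-manifolds: associativity and the trace formula}, arXiv:2308.11174.

\bibitem[BS]{BS} E. Bru\`e and D. Semola, \emph{Constancy of the dimension for $\RCD(K,N)$ spaces via regularity of Lagrangian flows}, Comm. Pure Appl. Math. \textbf{73} (2020).

\bibitem[CM]{CM} F. Cavalletti and E. Milman, \emph{The globalization theorem for the curvature-dimension condition}, Invent. Math. \textbf{226} (2021).

\bibitem[Con]{Con} A. Connes, \emph{On the spectral characterization of manifolds}, J. Noncommut. Geom. \textbf{7} (2013).

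\bibitem[CGMPT]{CGMPT} C. Cs\'aki, C. Grojean, H. Murayama, L. Pilo, and J. Terning, \emph{Gauge theories on an interval: unitarity without a Higgs boson}, Phys. Rev. D \textbf{69} (2004).

\bibitem[EKS]{EKS} M. Erbar, K. Kuwada, and K.-T. Sturm, \emph{On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces}, Invent. Math. \textbf{201} (2015).

\bibitem[FOT]{FOT} M. Fukushima, Y. Oshima, and M. Takeda, \emph{Dirichlet forms and symmetric Markov processes}, 2nd ed., de Gruyter, 2011.

\bibitem[GM]{GM} N. Garofalo and A. Mondino, \emph{Li--Yau and Harnack type inequalities in $\RCD^*(K,N)$ metric measure spaces}, Nonlinear Anal. \textbf{95} (2014).

\bibitem[GP]{GP} N. Gigli and E. Pasqualetto, \emph{Equivalence of two different notions of tangent bundle on rectifiable metric measure spaces}, Comm. Anal. Geom. \textbf{30} (2022).

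\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem[GS]{GS} J. Greilhuber and R. Speciel, \emph{Inferring geometric structure from eigenfunction triple products}, arXiv:2611.03619.

\bibitem[Hon]{Hon} S. Honda, \emph{Isometric immersions of RCD spaces}, Comment. Math. Helv. \textbf{96} (2021).

\bibitem[JLZ]{JLZ} R. Jiang, H. Li, and H. Zhang, \emph{Heat kernel bounds on metric measure spaces and some applications}, Potential Anal. \textbf{44} (2016).

\bibitem[Kit]{Kit} Y. Kitabeppu, \emph{A sufficient condition to a regular set being of positive measure on RCD spaces}, Potential Anal. \textbf{51} (2019).

\bibitem[KS]{KS} M. Kontsevich and Y. Soibelman, \emph{Homological mirror symmetry and torus fibrations}, in Symplectic geometry and mirror symmetry, World Scientific, 2001.

\bibitem[KMP]{KMP} P. Kravchuk, D. Maz\'a\v{c}, and S. Pal, \emph{Automorphic spectra and the conformal bootstrap}, arXiv:2111.12716.

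\bibitem[Sch]{Sch} J. Schaefer, \emph{Triple products of eigenfunctions and spectral geometry}, preprint, 2024.

\bibitem[SS]{SS} C. Schildkraut and R. Speciel, \emph{An inverse problem on eigenfunction triple products}, arXiv:2609.16399.

\bibitem[Soi]{Soi} Y. Soibelman, \emph{Collapsing conformal field theories, spaces with non-negative Ricci curvature and non-commutative geometry}, Proc. Sympos. Pure Math. \textbf{83}, Amer. Math. Soc., 2011.

\end{thebibliography}

\end{document}
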